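# Disjoint paths in maximum adjacency orderings by a greedy rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preißer and Schmidt proved that if two vertices lie in the same tree of the $k$-th forest of a maximum adjacency ordering, then $k$ internally vertex-disjoint paths between them can be computed in linear time. We give a short, self-contained proof. Tokens of two colours move greedily through the ordering and cancel when they meet. One counting argument shows that no token gets stuck. The same argument handles multigraphs with vertex capacities.

## 1. Introduction

Let $G$ be a simple graph with vertices $1,\dots,n$ and $m$ edges. We say that $u$ is *left* of $v$ if $u<v$. Let $d(v)$ be the number of left neighbours of $v$, and list them as
$$\ell_1(v)<\ell_2(v)<\dots<\ell_{d(v)}(v).$$
We assume that the numbering is a *maximum adjacency ordering*, which means:

> **(MA)** If $v<w$, then $w$ has at most $d(v)$ neighbours left of $v$.

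The edges $v\,\ell_i(v)$, taken over all $v$ with $d(v)\ge i$, form a forest $F_i$ on $V(G)$. Fix a vertex $s$ and an integer $k$ with $1\le k\le d(s)$. Let $T_i$ be the component of $F_i$ containing $s$, and put $H=T_1\cup\dots\cup T_k$.

**Theorem 1 (Preißer and Schmidt [11]).** *Let $t<s$ be a vertex of $T_k$. Then $k$ internally vertex-disjoint $s$–$t$ paths, all contained in $H$, can be computed in time $O(|E(H)|)\subseteq O(n+m)$.*

As in [11], the bound $O(|E(H)|)$ assumes that the ordering and its forests are given, so that $d(v)$ and $\ell_i(v)$ can be read in constant time. They can be prepared in time $O(n+m)$: compute the ordering [12], then append each $u=1,\dots,n$ in turn to the lists of its right neighbours.

### Earlier work

The existence of such paths goes back to Mader's theorem on pendant pairs [7]. It was developed for maximum adjacency orderings by Nagamochi and Ibaraki [9], Frank, Ibaraki and Nagamochi [5], Henzinger [6], and, in the generality of Theorem 1, Nagamochi [8]. These results do not give the time bound. Finding the paths by a flow algorithm takes time $O(\min\{k,\sqrt n\}\,m)$ with classical methods [3], or randomized time $m^{1+o(1)}$ with recent ones [1].

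The only previous proof of Theorem 1 that I know is that of Preißer and Schmidt. (Comparisons here refer to its arXiv version.) It grows indexed paths $A_1,\dots,A_k$ from $s$ and $B_1,\dots,B_k$ from $t$, keeping the last edge of each unfinished path of index $i$ in $T_i$. When paths collide, it replaces their last edges and cyclically shifts their indices, coordinating the shifts between the two families. The proof analyses two algorithms, a one-source version and then the two-source version, and verifies five invariants for each.

### What is new

The contribution is a simpler algorithm and proof for the full statement of Theorem 1. The paths carry no indices, no chosen edge is ever replaced, and one rule applies at every vertex, including $s$ and $t$. The proof rests on a single inequality, Lemma 3: *the current vertex has at least as many left neighbours as there are unfinished paths.* It uses neither Menger's theorem nor any earlier existence result.

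The right-to-left sweep, with each path assembled from two descending halves, is taken from [11]. Moving pebbles in topological order is a classical way to find disjoint paths [4]. Clay and Jordán [2] use a "rightmost free left neighbour" rule, with a related count based on (MA), for a different purpose: embedding a tree whose edges can be deleted while preserving $k$-connectivity.

## 2. The algorithm

Put $k$ red tokens on $s$ and $k$ blue tokens on $t$, and set $p:=k$. For $v=s,s-1,\dots,1$, perform the following *round*, stopping as soon as $p=0$.

> **Cancel.** If $v$ holds tokens of both colours, remove one of each from $v$ and decrease $p$ by one.
>
> **Move.** Move each token still on $v$, one at a time, to the rightmost of $\ell_1(v),\dots,\ell_p(v)$ that holds no token of its colour.

For each cancelled pair, output the track of the red token from $s$ to the meeting vertex, followed by the track of the blue token backwards to $t$.

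**Example.** Let the vertices $2,\dots,8$ have the left neighbourhoods
$$\{1\},\ \{1,2\},\ \{2,3\},\ \{1,3,4\},\ \{2,3,4\},\ \{3,4,5\},\ \{1,5,7\},$$
and take $s=8$, $t=6$, $k=3$. The red tokens move to $7,5,1$. The one on $7$ finds $5$ occupied and moves to $4$. The blue tokens move to $4,3,2$. The red token on $5$ finds a red token on $4$ and moves to $3$. Pairs cancel at $4$ and $3$. The last blue token moves from $2$ to $1$ and cancels there. The paths are $(8,7,4,6)$, $(8,5,3,6)$ and $(8,1,2,6)$.

## 3. The proof

We first translate membership in $T_i$ into a statement about degrees. This is standard (see [10, Lemma 2.25]), and we include its proof.

**Lemma 2.** *A vertex $v\le s$ lies in $T_i$ if and only if $d(u)\ge i$ for all $u$ with $v<u\le s$.*

*Proof.* Let $r\le s$ be the largest vertex with $d(r)<i$. It exists because $d(1)=0$. We must show that $v\in T_i$ if and only if $v\ge r$. By (MA), no vertex $w\ge r$ has $i$ neighbours left of $r$. So no edge of $F_i$ joins a vertex $\ge r$ to a vertex $<r$, and $T_i$ has no vertex left of $r$. It also follows that repeatedly applying $\ell_i$ leads from every vertex of $\{r+1,\dots,s\}$ to $r$. Hence $r,\dots,s$ all lie in $T_i$. ∎

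Let $p_v$ be the value of $p$ after the Cancel step of round $v$. It is the number of remaining tokens of each colour. The rules have three immediate consequences.

- **(a)** At the start of round $v$, all remaining tokens are on vertices $\le v$, and every token that ever visits $v$ is on $v$. This is because tokens move only to the left, and leave a vertex precisely in its round.
- **(b)** Apart from the red tokens on $s$ and the blue tokens on $t$, no two tokens of one colour visit the same vertex. This follows from (a) and the Move rule.
- **(c)** After the Cancel step of round $v$, some colour is absent from $v$. Indeed, by (b), one of the colours had at most one token there.

**Lemma 3.** *In every round $v$ we have $d(v)\ge p_v$, and the Move step can be carried out.*

*Proof.* The inequality implies the second claim: a moving token has $p_v$ candidate vertices, and only $p_v-1$ other tokens share its colour.

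To prove the inequality, assume inductively that all earlier rounds have been carried out. If $v>t$, then $d(v)\ge k\ge p_v$ by Lemma 2, since $t\in T_k$. If $p_v=0$, there is nothing to prove. So let $v\le t$ and $p_v\ge1$, and consider the moment just after the Cancel step of round $v$.

By (a) and (c), all remaining tokens of some colour $c$ are left of $v$. They did not start left of $v$, and no token has yet moved from $v$. So they have jumped over $v$. Consider the **last** jump over $v$ by a token of colour $c$, say from $y>v$ to $z<v$.

Suppose that exactly $q$ of the candidates $\ell_1(y),\dots,\ell_{p_y}(y)$ are $\ge v$. The jumping token passed over these $q$ vertices, so each of them then held a token of colour $c$. None of these $q$ tokens has since got to the left of $v$, because the jump was the last one. As all remaining tokens of colour $c$ are left of $v$, these $q$ tokens have all been cancelled. Therefore $p_v\le p_y-q$.

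The other $p_y-q$ candidates are neighbours of $y$ left of $v$. By (MA),
$$d(v)\ \ge\ p_y-q\ \ge\ p_v. \qquad ∎$$

*Proof of Theorem 1.* Since $d(1)=0$, Lemma 3 shows that $p$ reaches $0$ in round $1$ at the latest. So the algorithm outputs $k$ walks from $s$ to $t$.

*Disjointness.* Let $v\notin\{s,t\}$. By (b), at most one token of each colour visits $v$. If two tokens visit $v$, then by (a) they cancel each other there, and $v$ is the vertex at which their tracks are joined. Thus $v$ occurs at most once in the whole output.

The vertex $s$ occurs only at the start of a walk. At most one red token visits $t$, and it cancels there with a blue token that has not moved. So $t$ occurs only at the end of a walk, and the one-edge path $st$ is output at most once. The walks are therefore $k$ distinct, internally vertex-disjoint paths.

*The paths lie in $H$.* Consider a round $v$ and an index $i\le p_v$. Since $p$ never increases, Lemma 3 gives $d(u)\ge p_u\ge i$ whenever $v\le u\le s$. By Lemma 2, $v$ lies in $T_i$, and hence so does the edge $v\,\ell_i(v)$. Thus every move uses an edge of $H$. Different pairs $(v,i)$ give different edges, so summing over all rounds also yields
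$$\sum_v p_v\le |E(H)|.$$

*Running time.* Store each token's track as a list, and keep at each vertex a list of its red tokens and a list of its blue tokens. By (c), all tokens moved in round $v$ have the same colour, so one scan of $\ell_{p_v}(v),\dots,\ell_1(v)$ places them all. The round takes time $O(1+p_v)$. As $p_v\ge1$ in every round but the last, the total is $O(|E(H)|)$. This also bounds the size of the output.

To initialise the lists, scan left from $s$ to the first vertex $r$ with $d(r)=0$. By (MA), no edge leads from $\{r,\dots,s\}$ to the left of $r$, and by Lemma 3 the sweep stops at $r$ at the latest. So only $r,\dots,s$ need lists. These vertices lie in $T_1$ by Lemma 2, so there are at most $|E(H)|+1$ of them. ∎

## 4. Vertex capacities

This section is not needed for Theorem 1. It shows that the same proof covers Nagamochi's extension to mixed connectivity [8]. A linear-time algorithm for this extension is asserted without proof at the end of the arXiv version of [11], using a more complicated transformation of the path indices.

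Let $G$ be a loopless multigraph with positive integer vertex capacities $\alpha$, in which at most $\min\{\alpha(u),\alpha(v)\}$ edges join any two vertices $u,v$. Count neighbours with multiplicity in $d(v)$ and in (MA). List the edges from $v$ to the left as $e_1(v),\dots,e_{d(v)}(v)$, in nondecreasing order of their left ends. Let $F_i$ consist of the edges $e_i(v)$, and define $s,k,T_i,H$ as before. Lemma 2 and its proof are unchanged.

**Theorem 4.** *Let $t<s$ be a vertex of $T_k$. In time $O(|E(H)|)$ one can compute $k$ edge-disjoint $s$–$t$ paths in $H$ such that each vertex $v\notin\{s,t\}$ lies on at most $\alpha(v)$ of them.*

*Proof.* In round $v$, cancel as many red–blue pairs on $v$ as possible, and decrease $p$ accordingly. This ensures (c). Then scan $e_p(v),\dots,e_1(v)$ until $v$ is empty. Send one token along the scanned edge $vu$ unless $u$ already holds $\alpha(u)$ tokens of that colour. The scan has the following property.

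> **(∗)** While a token remains on $v$, each vertex $u<v$ holds at least as many tokens of that colour as there are edges from $v$ to $u$ already scanned.

Indeed, either each of these edges carried a token, or $u$ holds $\alpha(u)$ tokens of that colour, and there are at most $\alpha(u)$ such edges.

If $d(v)\ge p_v$, the scan empties $v$, since otherwise (∗) would give $p_v+1$ tokens of one colour. To prove $d(v)\ge p_v$, follow the proof of Lemma 3, with $q$ the number of edges among $e_1(y),\dots,e_{p_y}(y)$ whose left end is $\ge v$. These edges were scanned before the last jump over $v$. By (∗) for round $y$, at least $q$ tokens of colour $c$ then lay on $v,\dots,y-1$. As before, they have all been cancelled, and $d(v)\ge p_y-q\ge p_v$. In particular, all $k$ pairs eventually cancel.

Only one colour moves on from any vertex. So if both tokens of a cancelled pair visit $v$, that pair is cancelled at $v$. Each output walk is therefore a path. The paths are edge-disjoint because each edge is scanned at most once. If $a$ red and $b$ blue tokens visit $v\notin\{s,t\}$, then $\min\{a,b\}$ pairs cancel there, so $v$ lies on $\max\{a,b\}\le\alpha(v)$ paths. Containment in $H$ and the running time follow as in Theorem 1, with a counter for the length of each token list. ∎
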